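\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\om}{\mathfrak{m}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\HI}{\textup{\textbf{(HI)}}}
\newcommand{\Hf}{\textup{\textbf{(H}}$f$\textup{\textbf{)}}}
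\newcommand{\HJ}{\textup{\textbf{(H}}$J$\textup{\textbf{)}}}

\begin{document}

\title[Maximum principle for Borel controls without convexity]{Mean field Pontryagin maximum principle for Borel controls without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Pontryagin maximum principle for every local minimizer of a mean field optimal control problem whose closed-loop controls are only Borel measurable. No convexity is required of the control set, the dynamics or the cost. Endpoint and state constraints are allowed, and the agents may live in a convex subset of a separable Banach space. The main step shows that, after a generic perturbation of the running cost, all relaxed minimizers are ordinary feedbacks. It also yields the density of Borel feedbacks among relaxed ones, and the mean field limit of the particle optimality systems for generic nonconvex problems.
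\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a single agent, the Pontryagin maximum principle needs very little structure. The control is only measurable, it ranges in a set with no geometry, and it may enter the dynamics and the cost in any continuous way (see, e.g., \cite{Warga}). Much work has been devoted to the corresponding statement for a continuum of interacting agents. There one considers
\begin{equation}\label{e:intro1}
\min_{(\mu,w)}\ \int_0^T\!\!\int \ell\big(t,x,\mu_t,w(t,x)\big)\di\mu_t(x)\di t+g(\mu_T),
\end{equation}
where the closed-loop control $w$ takes values in a set $K$ and the distribution $\mu_t$ of the agents solves
\begin{equation}\label{e:intro2}
\partial_t\mu_t+\mathrm{div}\big(f(t,x,\mu_t,w(t,x))\,\mu_t\big)=0 .
\end{equation}

Most versions of the mean field maximum principle concern controls which are smooth in $x$ or independent of it. We refer to \cite{BFRS,BonRos} for unconstrained problems, to \cite{Bonnet,BonFra,UT} for endpoint and state constraints, and to \cite{ADS} for convex state spaces. Optimal controls need not have this regularity \cite{LipReg}, and the class which arises in the limit of particle systems is that of Borel maps \cite{FLOS,AAMS,CLOS}.

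Two results address this class. Almi, Durastanti and Solombrino \cite{ADS2} pass to the limit in the particle optimality systems. They obtain the maximum principle for those minimizers which are limits of particle minimizers, when $K$ is convex, $f$ is affine and $\ell$ is strictly convex in the control. Averboukh and Khlopin \cite{AK} prove a maximum principle for the Lagrangian formulation, where each agent has its own open-loop control, and transfer it to every strong local minimizer of \eqref{e:intro1}--\eqref{e:intro2}. The transfer again requires $K$ convex, $f$ affine and $\ell$ convex \cite[Section 8]{AK}. Both results are finite dimensional and have no constraints.

Convexity enters for a definite reason. After a variation of their individual controls, agents who are at the same place at the same time may use different controls, so that the varied process is no longer a feedback. In the convex case these controls can be replaced by their average. Otherwise no replacement is at hand, and the usual chattering argument does not provide one, since it produces open-loop controls. Accordingly, the equivalence between \eqref{e:intro1}--\eqref{e:intro2} and its formulations on trajectories is proved in \cite{CLOS,JMQ} under convexity, or for measure-valued feedbacks.

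In this paper we remove convexity altogether. Our main result, Theorem \ref{t:main}, is the maximum principle for every local minimizer among Borel feedbacks. The control set is any compact metric space, the dependence on the control is only continuous, and the dependence on time is only measurable. We allow equality, inequality and state constraints, and the state space is a closed convex subset of a separable Banach space. We also obtain more than the maximality condition: almost every agent is a global minimizer of a linearized single-agent problem. Theorem \ref{t:relax} shows that Borel feedbacks are dense among measure-valued ones. Theorem \ref{t:particles} proves the convergence of the particle optimality systems when the strict convexity of \cite{ADS2} is replaced by a generic condition.

The proof does not construct feedback competitors by hand. We minimize a penalized functional over relaxed processes, after adding to the running cost a small continuous function $c(t,u)$. Since $c$ does not depend on the state, it does not affect the costates, and all the Hamiltonians that can occur lie in a compact family which is fixed in advance. For generic $c$, every member of this family, once perturbed, has a unique maximum point at almost every time. Hence the agents of any minimizer use ordinary controls. Now let each agent use the \emph{mixture} of all the controls present at its position. By the superposition principle this gives another minimizer, so the mixture must be a Dirac mass. The minimizer is therefore a feedback, and can be compared with the given one.

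The idea that a generic linear perturbation forces optimal relaxed controls to be extremal comes from Bressan's dual approach to differential inclusions \cite{Bressan,BMN}; see also \cite{DCW}. What we add is its combination with the superposition principle, which turns extremality into the feedback property. The penalization of the constraints follows a classical scheme going back to \cite{Ekeland}.

In Section \ref{s:labels} we apply the results to replicator dynamics with an infinite set of labels.

\section{Preliminaries and notation}

Throughout the paper $E$ is a separable Banach space, $C\subseteq E$ is closed and convex, $K$ is a compact metric space, and $T>0$. After a translation we may assume that $0\in C$, and we replace $E$ by the closed span of $C$. We write $\cP(Z)$ for the Borel probability measures on a metric space $Z$, with the narrow topology, and $\cP_c(Z)$ for those with compact support. If $Z$ is compact, then $\cP(Z)$ is compact and is metrized by the Wasserstein distance $W_1$.

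Let $Z$ be compact and let $Y$ be a Banach space. A map $h\colon[0,T]\times Z\to Y$ is \emph{Carath\'eodory} if it is strongly Borel measurable in $t$ and continuous in $z$. In this case $t\mapsto h(t,\cdot)\in C(Z;Y)$ is strongly measurable.

\begin{definition}\label{d:regular}
A map $F\colon[0,T]\times C\times\cP_c(C)\times K\to Y$ is \emph{regular} if there are operators $D_xF(t,x,\mu,u)$ and $D_\mu F(t,x,\mu,u)(y)$ in $\mathcal L(E;Y)$, for $y\in C$, with the following properties.
\begin{itemize}
\item[$(i)$] For every compact $Q\subseteq C$, the maps $F$, $D_xF$, $D_\mu F$ are bounded and Carath\'eodory when $x,y\in Q$, $\mu\in\cP(Q)$ and $u\in K$.
\item[$(ii)$] Let $x_0,x_1\in C$ and $\gamma\in\cP_c(C\times C)$. Set $x_s:=(1-s)x_0+sx_1$, $y_s:=(1-s)y_0+sy_1$ and $\mu_s:=(y_s)_\#\gamma$. Then, for all $(t,u)$, which we omit, and all $s\in[0,1]$,
\begin{equation}\label{e:chain}
\frac{\mathrm d}{\mathrm ds}F(x_s,\mu_s)=D_xF(x_s,\mu_s)[x_1-x_0]+\int D_\mu F(x_s,\mu_s)(y_s)[y_1-y_0]\di\gamma(y_0,y_1).
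\end{equation}
\end{itemize}
\end{definition}

The same definition applies to maps which depend on fewer variables. Formula \eqref{e:chain} is the chain rule. It holds whenever $F$ is differentiable in $x$ and locally differentiable in $\mu$ in the sense of \cite[Definition 2.1]{ADS2}, with continuous differentials. For a regular $F$ we define
\[
\delta F(t,x,\mu,u)(y):=\int_0^1D_\mu F(t,x,\mu,u)(sy)[y]\di s .
\]
The next lemma is the familiar relation between the Wasserstein differential and the derivative along mixtures.

\begin{lemma}\label{l:flat}
Let $F$ be regular and let $Q\subseteq C$ be compact and convex with $0\in Q$. For $x,y_0,y_1\in Q$ and $\mu,\mu'\in\cP(Q)$, and as $s\downarrow0$,
\begin{align}
\delta F(x,\mu)(y_1)-\delta F(x,\mu)(y_0)&=\int_0^1D_\mu F(x,\mu)(y_\tau)[y_1-y_0]\di\tau,\label{e:flat1}\\
F(x,\mu+s(\mu'-\mu))-F(x,\mu)&=s\int\delta F(x,\mu)\di(\mu'-\mu)+o(s).\label{e:flat2}
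\end{align}
The quotient $o(s)/s$ is bounded and, for each $t$, tends to $0$ uniformly in $x,\mu,\mu',u$.
\end{lemma}

\begin{proof}
Let $\gamma'\in\cP(Q\times Q)$ have marginals $\mu_0',\mu_1'$, and integrate \eqref{e:chain} for the plan $(1-s)(\mathrm{id},\mathrm{id})_\#\mu+s\gamma'$. The interpolating measures are at distance at most $s\operatorname{diam}Q$ from $\mu$. By uniform continuity of $D_\mu F$,
\[
F\big(x,(1-s)\mu+s\mu_1'\big)-F\big(x,(1-s)\mu+s\mu_0'\big)=s\int_0^1\!\!\int D_\mu F(x,\mu)(y_\tau)[y_1-y_0]\di\gamma'\di\tau+o(s).
\]
Subtracting the identities for $\gamma'=\delta_0\otimes\mu'$ and $\gamma'=\delta_0\otimes\mu$ gives \eqref{e:flat2}. Taking $\gamma'=\delta_{(y_0,y_1)}$ and comparing with \eqref{e:flat2} gives \eqref{e:flat1}.
\end{proof}

We denote by $\cY$ the set of \emph{relaxed controls}, that is, of measures $\sigma=\sigma_t\otimes\mathrm dt$ on $[0,T]\times K$ with $\sigma_t\in\cP(K)$. We fix a Borel version of $(t,\sigma)\mapsto\sigma_t$ and write $h(\sigma_t):=\int_Kh\di\sigma_t$. The set $\cY$ is convex, compact and metrizable, and the ordinary controls $\sigma_t=\delta_{u(t)}$ are dense in it \cite[Chapter IV]{Warga}. If $Z$ is compact and $h\colon[0,T]\times Z\times K\to Y$ is Carath\'eodory with an integrable bound, then
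\begin{equation}\label{e:young}
(t,z,\sigma)\mapsto\int_0^th(\tau,z,\sigma_\tau)\di\tau\quad\text{is continuous on }[0,T]\times Z\times\cY .
\end{equation}
Indeed, this is clear for finite sums of continuous scalar functions times fixed vectors, and such sums are dense in $L^1(0,T;C(Z\times K;Y))$.

A function $\varphi$ on a Banach space is \emph{cylindrical} if it is a $C^1_b$ function of finitely many continuous linear functionals. A narrowly continuous curve $\mu$ solves $\partial_t\mu_t+\mathrm{div}(b_t\mu_t)=0$ if
\[
\int\varphi\di\mu_t-\int\varphi\di\mu_0=\int_0^t\!\!\int D\varphi(x)[b(\tau,x)]\di\mu_\tau(x)\di\tau
\]
for all $t$ and all cylindrical $\varphi$. We will use the superposition principle in the following form (for $E=\R^d$ see also \cite[Theorem 8.2.1]{AGS}).

\begin{theorem}[{\cite[Theorem 5.2]{AFMS}}]\label{t:sup}
Let $b\colon[0,T]\times E\to E$ be bounded and Borel, and let $\mu\in C([0,T];\cP(E))$ solve $\partial_t\mu_t+\mathrm{div}(b_t\mu_t)=0$. Then there is $\eta\in\cP(C([0,T];E))$, concentrated on curves with $\gamma_t=\gamma_0+\int_0^tb(\tau,\gamma_\tau)\di\tau$, such that $\mu_t$ is the law of $\gamma_t$ under $\eta$ for every $t$.
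\end{theorem}

\section{Assumptions and main results}

We make the following assumptions on the initial datum, the velocity field, and the costs and constraints.

\begin{tcolorbox}
\HI\quad $Q_0\subseteq C$ is compact and $\hat\mu_0\in\cP(Q_0)$.
\end{tcolorbox}

\begin{tcolorbox}
\Hf\quad The map $f\colon[0,T]\times C\times\cP_c(C)\times K\to E$ is regular, and:
\begin{itemize}
\item[$(f_1)$] there is $M>0$ such that $\|f(t,x,\mu,u)\|\le M\big(1+\|x\|+\int\|y\|\di\mu(y)\big)$;
\item[$(f_2)$] for every $R>0$ there are $L_R,\theta_R>0$ such that, whenever $x,x'$ and the supports of $\mu,\mu'$ lie in the closed ball of radius $R$,
\begin{gather*}
\|f(t,x,\mu,u)-f(t,x',\mu',u)\|\le L_R\big(\|x-x'\|+W_1(\mu,\mu')\big),\\
x+\theta_Rf(t,x,\mu,u)\in C .
\end{gather*}
\end{itemize}
\end{tcolorbox}

\begin{tcolorbox}
\HJ\quad $I$ is a finite set, the disjoint union of $\{0\}$, $I_\le$ and $I_=$. The real functions $\ell_i(t,x,\mu,u)$ and $g_i(\mu)$, for $i\in I$, and $G(t,\mu)$ are regular. Moreover $G$ and $D_\mu G$ are jointly continuous on $[0,T]\times\cP(Q)$ and $[0,T]\times\cP(Q)\times Q$ respectively, for every compact $Q\subseteq C$.
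\end{tcolorbox}

The last condition in $(f_2)$ is the invariance condition of Brezis used in \cite{AFMS}. It is void if $C=E$.

A pair $(\mu,w)$ is \emph{admissible} if $w\colon[0,T]\times C\to K$ is Borel, $\mu\in C([0,T];\cP(Q))$ for some compact $Q\subseteq C$, and $\mu$ solves \eqref{e:intro2} with $\mu_0=\hat\mu_0$. No uniqueness for \eqref{e:intro2} is required. We set
\[
J_i(\mu,w):=\int_0^T\!\!\int_C\ell_i\big(t,x,\mu_t,w(t,x)\big)\di\mu_t(x)\di t+g_i(\mu_T),\qquad i\in I,
\]
and consider the problem of minimizing $J_0$ among the admissible pairs which satisfy
\begin{equation}\label{e:constraints}
J_i\le0\ \ (i\in I_\le),\qquad J_i=0\ \ (i\in I_=),\qquad G(t,\mu_t)\le0\ \ (t\in[0,T]).
\end{equation}
The \emph{unconstrained problem} is the case $I=\{0\}$, $G\equiv-1$. The \emph{occupation measure} $\om[\mu,w]$ is the image of $\mu_t\otimes\mathrm dt$ under $(t,x)\mapsto(t,x,w(t,x))$.

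\begin{definition}\label{d:local}
An admissible pair $(\mu,w)$ satisfying \eqref{e:constraints} is a \emph{local minimizer} if $J_0(\mu,w)\le J_0(\mu',w')$ for all admissible pairs $(\mu',w')$ which satisfy \eqref{e:constraints} and whose occupation measure lies in some fixed narrow neighborhood of $\om[\mu,w]$.
\end{definition}

By Theorem \ref{t:relax} below, this includes the strong local minimizers, which are defined through $\sup_tW_1(\mu_t,\mu_t')$. For $\lambda\in\R^I$ we set $\ell^\lambda:=\sum_i\lambda_i\ell_i$, $g^\lambda:=\sum_i\lambda_ig_i$ and
\[
H^\lambda(t,x,\mu,r,u):=\langle r,f(t,x,\mu,u)\rangle-\ell^\lambda(t,x,\mu,u),\qquad r\in E^*.
\]
Our main result reads as follows.

\begin{theorem}\label{t:main}
Assume \HI, \Hf\ and \HJ, and let $(\mu,w)$ be a local minimizer. Then there exist $\lambda\in\R^I$, a nonnegative measure $\zeta$ on $[0,T]$, a probability measure $P$ on a compact metric space $\Omega$, and bounded Borel maps $X\colon[0,T]\times\Omega\to C$ and $r\colon[0,T]\times\Omega\to E^*$, continuous in $\omega$, such that the following hold with $\nu_t:=(X_t,r_t)_\#P$.
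\begin{itemize}
\item[$(a)$] We have $\sum_i|\lambda_i|+\zeta([0,T])=1$ and $\lambda_0\ge0$. For $i\in I_\le$ we have $\lambda_i\ge0$ and $\lambda_iJ_i(\mu,w)=0$. The measure $\zeta$ is concentrated on $\{t:G(t,\mu_t)=0\}$.
\item[$(b)$] We have $\pi^1_\#\nu_t=\mu_t$ for every $t$. For $P$-a.e.\ $\omega$ and every $t$,
\begin{align*}
X_t&=X_0+\int_0^t\Gamma_1(\tau,X_\tau)\di\tau,\\
r_t&=-D_\mu g^\lambda(\mu_T)(X_T)-\int_{[t,T]}D_\mu G(\tau,\mu_\tau)(X_\tau)\di\zeta(\tau)-\int_t^T\Gamma_2(\tau,X_\tau,r_\tau)\di\tau,
\end{align*}
where $\Gamma_1(t,x):=f(t,x,\mu_t,w(t,x))$ and
\[
\Gamma_2(t,x,r):=-D_xH^\lambda(t,x,\mu_t,r,w(t,x))-\int D_\mu H^\lambda(t,\tilde x,\mu_t,\tilde r,w(t,\tilde x))(x)\di\nu_t(\tilde x,\tilde r).
\]
\item[$(c)$] For a.e.\ $t$ and $\nu_t$-a.e.\ $(x,r)$,
\[
H^\lambda(t,x,\mu_t,r,w(t,x))=\max_{u\in K}H^\lambda(t,x,\mu_t,r,u).
\]
\item[$(d)$] Let $V(t,y):=\int\delta H^\lambda(t,x,\mu_t,r,w(t,x))(y)\di\nu_t(x,r)$. For $P$-a.e.\ $\omega$, the control $t\mapsto w(t,X_t(\omega))$ minimizes
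\[
\int_0^T\big(\ell^\lambda(t,y_t,\mu_t,u(t))-V(t,y_t)\big)\di t+\delta g^\lambda(\mu_T)(y_T)+\int\delta G(t,\mu_t)(y_t)\di\zeta(t)
\]
among all measurable $u\colon[0,T]\to K$, where $\dot y_t=f(t,y_t,\mu_t,u(t))$ and $y_0=X_0(\omega)$.
\end{itemize}
If $\zeta=0$, then $\nu\in\Lip([0,T];\cP_c(C\times E^*))$ and
\begin{equation}\label{e:hamflow}
\partial_t\nu_t+\mathrm{div}_{(x,r)}\big((\Gamma_1,\Gamma_2)\,\nu_t\big)=0,\qquad\nu_T=\big(\mathrm{id},-D_\mu g^\lambda(\mu_T)\big)_\#\mu_T .
\end{equation}
For the unconstrained problem, $\lambda_0=1$ and $\zeta=0$.
\end{theorem}

A \emph{relaxed pair} $(\mu,\varsigma)$ is defined like an admissible pair, except that the Borel map $\varsigma$ takes values in $\cP(K)$, and $f$ and $\ell_i$ are integrated against $\varsigma(t,x)$. Its occupation measure is $\varsigma(t,x)\otimes\mu_t\otimes\mathrm dt$, and it determines $\mu$ and the values $J_i$. Let $\cR$ be the set of these occupation measures, with the narrow topology.

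\begin{theorem}\label{t:relax}
Assume \HI, \Hf\ and \HJ. Then $\cR$ is compact, and the values $J_i$ and the curve $\mu$, in the distance $\sup_tW_1$, depend continuously on $\om\in\cR$. The occupation measures of admissible pairs are dense in $\cR$. In particular, the infimum of the unconstrained problem equals $\min_\cR J_0$.
\end{theorem}

We turn to the particle approximation of the unconstrained problem. Fix points $x^N_{0,1},\dots,x^N_{0,N}\in Q_0$ whose empirical measures converge to $\hat\mu_0$. Let $\mathcal V_N$ be the infimum, over measurable controls $u_1,\dots,u_N\colon[0,T]\to K$, of
\begin{equation}\label{e:costN}
\frac1N\sum_{j=1}^N\int_0^T\ell_0(t,x_j,\mu^N_t,u_j)\di t+g_0(\mu^N_T),
\end{equation}
where $\dot x_j=f(t,x_j,\mu_t^N,u_j)$, $x_j(0)=x^N_{0,j}$ and $\mu^N_t:=\frac1N\sum_j\delta_{x_j(t)}$. With $H:=\langle r,f\rangle-\ell_0$, the rescaled costates are defined by $r_j(T)=-D_\mu g_0(\mu^N_T)(x_j(T))$ and
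\[
\dot r_j=-D_xH(t,x_j,\mu^N_t,r_j,u_j)-\frac1N\sum_{k=1}^ND_\mu H(t,x_k,\mu^N_t,r_k,u_k)(x_j).
\]
We set $\nu^N_t:=\frac1N\sum_j\delta_{(x_j(t),r_j(t))}$.

\begin{theorem}\label{t:particles}
Assume \HI, \Hf\ and \HJ, and consider the unconstrained problem. There is a dense $G_\delta$ set $\cO\subseteq C([0,T]\times K)$, independent of the initial data in $Q_0$, with the following property. Let $c\in C([0,T]\times K)$ and replace $\ell_0$ by $\ell_0+c$. Then $\mathcal V_N\to\inf J_0$. Assume in addition one of the following conditions:
\begin{itemize}
\item[\textup{(G)}] $c\in\cO$;
\item[\textup{(S)}] $c=0$, $K\subset\R^n$ is convex, $f$ is affine in $u$, and $\ell_0$ is strictly convex in $u$.
\end{itemize}
Then \eqref{e:costN} has a minimizer for every $N$. For any sequence of minimizers there are a global minimizer $(\mu,w)$ of $J_0$ and a curve $\nu$ as in Theorem \ref{t:main} such that, up to a subsequence, $\sup_tW_1(\nu^N_t,\nu_t)\to0$ and
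\begin{equation}\label{e:convN}
\frac1N\sum_{j=1}^N\delta_{(x_j(t),r_j(t),u_j(t))}\otimes\mathrm dt\ \longrightarrow\ \delta_{w(t,x)}\otimes\nu_t\otimes\mathrm dt\qquad\text{narrowly}.
\end{equation}
\end{theorem}

\subsection{Comparison with the known maximum principles}

The setting of \cite{ADS2} is the unconstrained problem with $C=\R^d$, $g_0=0$,
\[
f=v(x,\mu)+h(x,\mu)u,\qquad\ell_0=L(\mu)+\phi(u),
\]
where $K$ is convex and $\phi$ is strictly convex. The hypotheses made there imply ours and (S). Solutions in $C([0,T];\cP_1(\R^d))$, as considered there, are supported in a fixed ball by $(f_1)$ and superposition. The system \eqref{e:hamflow} is the one of \cite{ADS2}, and integrating $(c)$ gives the maximality condition of that paper. Testing \eqref{e:convN} with functions linear in $u$ gives $\frac1N\sum_ju_j\delta_{(x_j,r_j)}\otimes\mathrm dt\to w\nu$. Thus Theorem \ref{t:particles} contains the main theorem of \cite{ADS2}, and Theorem \ref{t:main} extends its necessary conditions to all local minimizers.

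With respect to the Eulerian principle of \cite{AK}, Theorem \ref{t:main} drops the convexity assumptions (C1)--(C3) of that paper, and adds constraints and infinite dimensional states. For regular data, Theorems \ref{t:relax} and \ref{t:particles} similarly drop convexity from the equality of Eulerian, Lagrangian and limit particle values in \cite{CLOS}. On the other hand, \cite{AK} allows unbounded optimal controls and initial data without compact support, \cite{CLOS} needs no differentiability, and \cite{UT} treats nonsmooth costs for controls independent of $x$. We do not cover these cases.

Three examples clarify the statements. Terminal costs vanish in all of them.

\emph{Condition $(d)$ is stronger than $(b)$ and $(c)$.} It is the equilibrium condition of the associated mean field game (cf.\ \cite{LL}). Take $C=\R$, $K=[-1,1]$, $f=u$, $\ell_0=u^2-x^2$, $\hat\mu_0=\delta_0$ and $T>\sqrt3$. Then $w=0$ and $\nu_t=\delta_{(0,0)}$ satisfy $(b)$ and $(c)$. They violate $(d)$, since $u\equiv1$ has cost $T-T^3/3<0$.

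\emph{With constraints, a minimizer need not solve the relaxed problem.} Take $C=\R$, $K=\{-1,0,1\}$, $f=u$, $\hat\mu_0=\delta_0$, $\ell_0=-u^2$, and the constraint $J_1\le0$ with $\ell_1=x^2$. The constraint forces $\mu_t=\delta_0$, hence $w(t,0)=0$ a.e.\ and $J_0=0$. The relaxed feedback $\frac12(\delta_{-1}+\delta_1)$ satisfies the constraint and has cost $-T$. Thus Theorem \ref{t:main} cannot be deduced from Theorem \ref{t:relax} and a maximum principle for relaxed minimizers. In this example $\lambda_0=0$ necessarily.

\emph{The convergence \eqref{e:convN} needs a condition such as \textup{(G)} or \textup{(S)}.} Take $C=\R^2$, $K=[-1,1]$, $f=(u,0)$, $\ell_0=x^1x^2$ and $x^N_{0,j}=(j/N,0)$. All controls are optimal, and we choose $u_j=(-1)^j$. The second component of $r_j(t)$ is $-(T-t)x_j^1(t)-u_j(T-t)^2/2$. In the limit, above each point with $t<x^1<1-t$ and $t<T$, there are two different costates which carry opposite controls. So the limit control is not a function of $(t,x)$, although the problem is convex in $u$.

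\section{Proof of the results}

We assume \HI, \Hf\ and \HJ\ throughout this section. We set
\[
\Omega:=Q_0\times\cY,\qquad\cP_0:=\{P\in\cP(\Omega):\pi^1_\#P=\hat\mu_0\},
\]
and write $\omega=(x_0,\sigma)$ for the points of $\Omega$. The sets $\cP(\Omega)$ and $\cP_0$ are compact and convex. Our first lemma associates a flow with each distribution of initial points and controls. The flow is defined for every $\omega$, also outside the support of $P$.

\begin{lemma}\label{l:flow}
For every $P\in\cP(\Omega)$ there is a unique $X^P\in C([0,T]\times\Omega;C)$ such that
\begin{equation}\label{e:flow}
X^P_t(\omega)=x_0+\int_0^tf\big(\tau,X^P_\tau(\omega),\mu^P_\tau,\sigma_\tau\big)\di\tau,\qquad\mu^P_t:=(X^P_t)_\#P .
\end{equation}
For the uniform norm, $P\mapsto X^P$ is narrowly continuous, and is Lipschitz with respect to the total variation. All the maps $X^P$ take values in one compact convex set $Q\subseteq C$ with $0\in Q$.
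\end{lemma}

\begin{proof}
Let $\varrho$ solve $\varrho'=M(1+2\varrho)$ with $\varrho(0)=\max_{Q_0}\|x\|$, and set $R:=\varrho(T)$ and $\theta:=\theta_R$. Let $\mathcal X$ be the closed set of all $X\in C([0,T]\times\Omega;C)$ with $\|X_t(\omega)\|\le\varrho(t)$. By $(f_1)$ and Gr\"onwall's inequality, every solution lies in $\mathcal X$. Equation \eqref{e:flow} is equivalent to $X=\mathcal T_PX$, where
\[
(\mathcal T_PX)_t(\omega):=e^{-t/\theta}x_0+\int_0^t\frac{e^{-(t-\tau)/\theta}}{\theta}\Big(X_\tau(\omega)+\theta f\big(\tau,X_\tau(\omega),(X_\tau)_\#P,\sigma_\tau\big)\Big)\di\tau .
\]
Let $X\in\mathcal X$. By $(f_2)$ the right-hand side is an average of points of $C$. Since the term in brackets has norm at most $\varrho+\theta\varrho'$, the right-hand side has norm at most $\varrho(t)$. By \eqref{e:young} it is continuous in $(t,\omega,P)$. So $\mathcal T_P$ maps $\mathcal X$ into itself, and $P\mapsto\mathcal T_PX$ is continuous.

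By $(f_2)$, $\mathcal T_P$ is a $\frac12$-contraction for the norm $\sup_{t,\omega}e^{-\kappa t}\|X_t(\omega)\|$ with $\kappa=2(\theta^{-1}+2L_R)$, and $\|\mathcal T_PX-\mathcal T_{P'}X\|_\infty\le TL_RR\,\|P-P'\|_{TV}$. The contraction principle gives existence, uniqueness and the dependence on $P$. Finally, the range of $(P,t,\omega)\mapsto X^P_t(\omega)$ is compact. We take for $Q$ the closed convex hull of this range and $0$.
\end{proof}

We define the measure $\om^P$ on $[0,T]\times Q\times K$ by
\[
\int\varphi\di\om^P:=\int_\Omega\int_0^T\varphi\big(t,X^P_t(\omega),\sigma_t\big)\di t\di P(\omega).
\]
It depends continuously on $P$ by \eqref{e:young}. The second part of the next lemma produces the process in which every agent uses the mixture of the controls present at its position.

\begin{lemma}\label{l:lift}
If $P\in\cP_0$, then $\om^P$ is the occupation measure of a relaxed pair $(\mu^P,\varsigma)$. Conversely, for every relaxed pair $(\mu,\varsigma)$ there is $P\in\cP_0$ such that $\mu^P=\mu$ and
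\begin{equation}\label{e:markov}
\sigma_t=\varsigma\big(t,X^P_t(\omega)\big)\qquad\text{for $\mathrm dt\otimes P$-a.e.\ }(t,\omega).
\end{equation}
In particular, $\om^P$ is the occupation measure of $(\mu,\varsigma)$.
\end{lemma}

\begin{proof}
Given $P$, disintegrate $\om^P=\varsigma(t,x)\otimes\mu^P_t\otimes\mathrm dt$. Differentiating a cylindrical function along \eqref{e:flow} and integrating with respect to $P$ shows that $(\mu^P,\varsigma)$ is a relaxed pair.

Conversely, let $(\mu,\varsigma)$ be a relaxed pair. Apply Theorem \ref{t:sup} to $b(t,x):=f(t,x,\mu_t,\varsigma(t,x))$, set equal to zero outside a compact subset of $C$ which carries all the $\mu_t$. Then $\eta$-a.e.\ curve stays in that compact set. Let $P$ be the image of $\eta$ under the Borel map
\[
\gamma\mapsto\omega(\gamma):=\big(\gamma_0,\ \varsigma(t,\gamma_t)\otimes\mathrm dt\big),
\]
and let $e(t)$ be the $\eta$-essential supremum of $\|X^P_t(\omega(\gamma))-\gamma_t\|$. Then $W_1(\mu^P_t,\mu_t)\le e(t)$, so $(f_2)$ gives $e(t)\le2L_{R'}\int_0^te(\tau)\di\tau$ for some $R'$. Hence $e=0$, which proves the claim.
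\end{proof}

It follows that $\cR=\{\om^P:P\in\cP_0\}$ is compact. The curve $\mu^P$ and the values $J_i(P)$ are continuous in $P$ and depend only on $\om^P$. Since $\cP_0$ is compact, they are continuous on $\cR$. This proves the first part of Theorem \ref{t:relax}.

We now introduce the multipliers, including those needed to localize around a given occupation measure. By the Stone--Weierstrass theorem, the algebra generated by $C([0,T]\times K)$ and the cylindrical functions contains a sequence $(\varphi_j)_{j\ge1}$ whose span is dense in $C([0,T]\times Q\times K)$. We scale it so that $|\varphi_j|+\|D_x\varphi_j\|\le2^{-j}$. Then
\[
\mathsf d(\om,\om'):=\sum_j\Big|\int\varphi_j\di(\om-\om')\Big|
\]
metrizes $\cR$. Let $\mathcal M$ be the set of pairs $(\lambda,\zeta)$, with $\zeta$ a nonnegative measure on $[0,T]$, such that $\lambda_i\ge0$ for $i\in\{0\}\cup I_\le$ and $\sum_i|\lambda_i|+\zeta([0,T])\le1$. The set $\cA:=\mathcal M\times[-1,1]^\N$ is convex, compact and metrizable. For $a=(\lambda,\zeta,b)\in\cA$ we set
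\[
\varphi^b:=\sum_jb_j\varphi_j,\qquad\ell^a:=\ell^\lambda+\varphi^b,\qquad H^a:=\langle r,f\rangle-\ell^a,
\]
and
\[
J^a(P):=\sum_{i\in I}\lambda_iJ_i(P)+\int G(t,\mu^P_t)\di\zeta(t)+\int\varphi^b\di\om^P .
\]
The function $J^a(P)$ is continuous in $(P,a)$ and affine in $a$.

Fix $(P,a)\in\cP(\Omega)\times\cA$ and write $X=X^P$, $\mu=\mu^P$. A prime on $X$, $r$ or $\sigma$ under an integral over $\Omega$ denotes evaluation at the integration variable $\omega'$. The costate $r=r^{P,a}$ is defined, for all $(t,\omega)$, by
\begin{equation}\label{e:adjoint}
\begin{split}
r_t={}&-D_\mu g^\lambda(\mu_T)(X_T)-\int_{[t,T]}D_\mu G(\tau,\mu_\tau)(X_\tau)\di\zeta(\tau)\\
&+\int_t^T\big(D_xH^a(\tau,X_\tau,\mu_\tau,r_\tau,\sigma_\tau)+DV(\tau,X_\tau)\big)\di\tau,
\end{split}
\end{equation}
where
\begin{align*}
V(t,y)&:=\int_\Omega\delta H^a(t,X_t',\mu_t,r_t',\sigma_t')(y)\di P(\omega'),\\
DV(t,y)&:=\int_\Omega D_\mu H^a(t,X_t',\mu_t,r_t',\sigma_t')(y)\di P(\omega').
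\end{align*}
By \eqref{e:flat1}, $DV$ is the differential of $V$ in $y$. For a continuous curve $y$ in $Q$ we set
\[
B(y):=\delta g^\lambda(\mu_T)(y_T)+\int\delta G(t,\mu_t)(y_t)\di\zeta(t).
\]
Again by \eqref{e:flat1}, its differential is
\[
DB(y)[\Delta]=D_\mu g^\lambda(\mu_T)(y_T)[\Delta_T]+\int D_\mu G(t,\mu_t)(y_t)[\Delta_t]\di\zeta(t).
\]
Finally, the linearized cost and the Hamiltonian of the agent $\omega$ are
\begin{align*}
\cI^{P,a}(\omega)&:=\int_0^T\big(\ell^a(t,X_t(\omega),\mu_t,\sigma_t)-V(t,X_t(\omega))\big)\di t+B(X(\omega)),\\
h^{P,a,\omega}(t,u)&:=H^a\big(t,X_t(\omega),\mu_t,r_t(\omega),u\big).
\end{align*}

\begin{lemma}\label{l:costate}
Equation \eqref{e:adjoint} has a unique solution in $L^1(0,T;C(\Omega;E^*))$. It is affine in $a$, bounded uniformly in $(P,a)$, and continuous in $(P,a)$ for the $L^1$ norm. If $\zeta=0$ is kept fixed, it is continuous in $(t,\omega,P)$.

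The function $\cI^{P,a}(\omega)$ is affine in $a$ and continuous in $(P,a,\omega)$. The set
\[
\cG:=\{h^{P,a,\omega}:P\in\cP(\Omega),\ a\in\cA,\ \omega\in\Omega\}
\]
is compact in $L^1(0,T;C(K))$, and $(P,a,\omega)\mapsto h^{P,a,\omega}$ is continuous.
\end{lemma}

\begin{proof}
Write \eqref{e:adjoint} as $r=q^{P,a}+\mathcal S^Pr$, where $\mathcal S^P$ collects the terms containing $D_xf$ and $D_\mu f$. The operator $\mathcal S^P$ is linear, and $\|(\mathcal S^Pr)_t\|\le\kappa\int_t^T\|r_\tau\|\di\tau$ in $C(\Omega;E^*)$, with $\kappa$ independent of $P$. Hence it is a $\frac12$-contraction of $L^1(0,T;C(\Omega;E^*))$ with the weight $e^{2\kappa t}$. For fixed $r$, the function $(\mathcal S^Pr)_t(\omega)$ is continuous in $(t,\omega,P)$, by Fubini's theorem and \eqref{e:young} with the parameter $z=(\omega,\omega',P)$.

The term $q^{P,a}$ is uniformly bounded and affine in $a$. Let $(P_n,a_n)\to(P,a)$. By \eqref{e:young} and the joint continuity of $D_\mu G$, we have $q_t^{P_n,a_n}\to q_t^{P,a}$ in $C(\Omega;E^*)$ at every $t$ which is not an atom of $\zeta$. The convergence is uniform in $t$ if $\zeta_n=\zeta=0$. The contraction principle gives existence, uniqueness and continuity in $L^1$. The identity $r=q^{P,a}+\mathcal S^Pr$ then gives the other claims on $r$.

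The quantities $\cI^{P,a}$ and $h^{P,a,\omega}$ are affine in $r$, with bounded Carath\'eodory coefficients. Their continuity therefore follows from that of $X$ and $r$, from \eqref{e:young}, and from dominated convergence. Thus $\cG$ is the continuous image of a compact set.
\end{proof}

The next lemma computes the first variation with respect to $P$, and then with respect to the control of one agent.

\begin{lemma}\label{l:var}
Let $P,P'\in\cP(\Omega)$, $\omega=(x_0,\sigma)\in\Omega$ and $\tilde\sigma\in\cY$. As $s\downarrow0$,
\begin{align}
J^a(P+s(P'-P))&=J^a(P)+s\int_\Omega\cI^{P,a}\di(P'-P)+o(s),\label{e:varP}\\
\cI^{P,a}(x_0,\sigma+s(\tilde\sigma-\sigma))&=\cI^{P,a}(\omega)-s\int_0^T\big(h^{P,a,\omega}(t,\tilde\sigma_t)-h^{P,a,\omega}(t,\sigma_t)\big)\di t+o(s).\label{e:varsigma}
\end{align}
The remainder in \eqref{e:varP} is uniform in $a\in\cA$.
\end{lemma}

\begin{proof}
Let $\Delta_t=\int_0^t\dot\Delta_\tau\di\tau$ with $\dot\Delta\in L^\infty(0,T;E)$. By \eqref{e:adjoint} and Fubini's theorem, for every $\omega$,
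\begin{equation}\label{e:duality}
\int_0^T\langle r_t,\dot\Delta_t\rangle\di t=-DB(X)[\Delta]+\int_0^T\big(D_xH^a+DV(t,X_t)\big)[\Delta_t]\di t .
\end{equation}

\emph{Proof of \eqref{e:varP}.} Let $X^s$ and $\mu^s$ correspond to $P^s:=P+s(P'-P)$. By Lemma \ref{l:flow}, $\Delta:=X^s-X=O(s)$ uniformly. Note that $\mu^s_t=(1-s)(X^s_t)_\#P+s(X^s_t)_\#P'$. Let $F$ be regular. We use \eqref{e:flat2} to pass from $\mu^s_t$ to $(X^s_t)_\#P$, and then \eqref{e:chain} with the plan $(X_t,X^s_t)_\#P$. This gives
\begin{equation}\label{e:expand}
\begin{split}
F(X^s_t,\mu^s_t)-F(X_t,\mu_t)={}&D_xF[\Delta_t]+\int_\Omega D_\mu F(X_t')[\Delta_t(\omega')]\di P(\omega')\\
&+s\int_\Omega\delta F(X_t')\di(P'-P)(\omega')+o(s),
\end{split}
\end{equation}
with all differentials taken at $(X_t,\mu_t)$. The quotient $o(s)/s$ is bounded and, for each $t$, tends to $0$ uniformly in $\omega$ and $u$. As $r$ is uniformly bounded, \eqref{e:expand} also holds for $H^a(t,\cdot,\cdot,r_t(\omega),\sigma_t)$, uniformly in $a$.

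We have $\ell^a=\langle r,f\rangle-H^a$ and $\dot\Delta_t=f(t,X^s_t,\mu^s_t,\sigma_t)-f(t,X_t,\mu_t,\sigma_t)$. We apply \eqref{e:expand} to $H^a$, exchange $\omega$ and $\omega'$ in the double integrals, and use \eqref{e:duality}:
\begin{align*}
&\int_\Omega\int_0^T\big(\ell^a(t,X^s_t,\mu^s_t,\sigma_t)-\ell^a(t,X_t,\mu_t,\sigma_t)\big)\di t\di P\\
&\quad=\int_\Omega\int_0^T\Big(\langle r_t,\dot\Delta_t\rangle-\big(D_xH^a+DV(t,X_t)\big)[\Delta_t]\Big)\di t\di P\\
&\qquad\quad-s\int_\Omega\int_0^TV(t,X_t)\di t\di(P'-P)+o(s)\\
&\quad=-\int_\Omega DB(X)[\Delta]\di P-s\int_\Omega\int_0^TV(t,X_t)\di t\di(P'-P)+o(s).
\end{align*}
Integrating the perturbed running cost against $P^s$ instead of $P$ adds
\[
s\int_\Omega\int_0^T\ell^a(t,X_t,\mu_t,\sigma_t)\di t\di(P'-P)+o(s).
\]
Finally, we apply \eqref{e:expand} to $g^\lambda$ and to $G$, for which it is uniform in $t$. The remaining terms of $J^a$ then vary by
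\[
\int_\Omega DB(X)[\Delta]\di P+s\int_\Omega B(X)\di(P'-P)+o(s).
\]
The sum of the three contributions is \eqref{e:varP}.

\emph{Proof of \eqref{e:varsigma}.} Let $\sigma^s:=\sigma+s(\tilde\sigma-\sigma)$, $y:=X(x_0,\sigma^s)$ and $\Delta:=y-X(\omega)$. By Gr\"onwall's inequality $\Delta=O(s)$. With $h=h^{P,a,\omega}$,
\[
\ell^a(t,y_t,\mu_t,\sigma^s_t)-\ell^a(t,X_t,\mu_t,\sigma_t)=\langle r_t,\dot\Delta_t\rangle-D_xH^a[\Delta_t]-s\big(h(t,\tilde\sigma_t)-h(t,\sigma_t)\big)+o(s).
\]
The other terms of $\cI^{P,a}$ vary by $DB(X)[\Delta]-\int_0^TDV(t,X_t)[\Delta_t]\di t+o(s)$. Integrating in time and using \eqref{e:duality}, we obtain \eqref{e:varsigma}.
\end{proof}

We come to the generic perturbation. The following lemma uses nothing about $\cG$ except its compactness.

\begin{lemma}\label{l:generic}
There is a dense $G_\delta$ set $\cO\subseteq C([0,T]\times K)$ such that, for all $c\in\cO$ and all $h\in\cG$, the function $h(t,\cdot)-c(t,\cdot)$ has a unique maximum point on $K$ for a.e.\ $t$.
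\end{lemma}

\begin{proof}
For $k\in C(K)$ let $S(k)$ be the diameter of the set of maximum points of $k$. The function $S$ is bounded and upper semicontinuous. By Fatou's lemma and the compactness of $\cG$, the functional
\[
\Lambda(c):=\sup_{h\in\cG}\int_0^TS\big(h(t)-c(t)\big)\di t
\]
is upper semicontinuous on $L^1(0,T;C(K))$. Hence $\{\Lambda<\eps\}$ is open in $C([0,T]\times K)$ for every $\eps>0$. By Baire's theorem it is enough to show that it is dense, and to set $\cO:=\{\Lambda=0\}$.

Fix $c_0\in C([0,T]\times K)$ and $\rho>0$. Let $(\psi_j)_{j\geq1}$ be a sequence in the unit ball of $C(K)$ which separates points. Let $\beta_j\colon[0,1)\to[0,1]$ be Borel functions which are independent and uniformly distributed under the Lebesgue measure, extended periodically to $\R$. Set $\xi(s):=\rho\sum_j2^{-j}\beta_j(s)\psi_j\in C(K)$. We claim that
\begin{equation}\label{e:unique}
\int_0^1S\big(k-\xi(s)\big)\di s=0\qquad\text{for every }k\in C(K).
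\end{equation}
Indeed, when the other coefficients are fixed, $\max_K(k-\xi)$ is a convex function of $\beta_j$. Every maximum point $u$ provides the subgradient $-\rho2^{-j}\psi_j(u)$. A convex function of one variable is differentiable a.e., so $\psi_j$ is almost surely constant on the set of maximum points. This holds for all $j$, and \eqref{e:unique} follows.

Let $c_n(t):=c_0(t)+\xi(nt)$. We show that $\Lambda(c_n)\to0$. If not, along a subsequence there are $h_n\to h$ in $\cG$ such that $\int_0^TS(h_n(t)-c_n(t))\di t\ge\eps_0>0$. Let $\tilde S\ge S$ be bounded and Lipschitz on $C(K)$. Approximating $h-c_0$ in $L^1$ by step functions and using periodicity, we find
\[
\eps_0\le\lim_n\int_0^T\tilde S\big(h_n(t)-c_n(t)\big)\di t=\int_0^T\!\!\int_0^1\tilde S\big(h(t)-c_0(t)-\xi(s)\big)\di s\di t .
\]
The function $S$ is the decreasing limit of a sequence of such $\tilde S$. This contradicts \eqref{e:unique}.

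Choose $n$ with $\Lambda(c_n)<\eps$ and mollify $\xi(n\,\cdot)$ in time. By upper semicontinuity of $\Lambda$ in $L^1$, we obtain a continuous $c$ with $\Lambda(c)<\eps$ and $\|c-c_0\|_\infty\le\rho$.
\end{proof}

For $c\in C([0,T]\times K)$ we set
\[
\cI_c^{P,a}(x_0,\sigma):=\cI^{P,a}(x_0,\sigma)+\int_0^Tc(t,\sigma_t)\di t .
\]
We call $(P,a)\in\cP_0\times\cA$ a \emph{$c$-equilibrium} if
\begin{equation}\label{e:equil}
\int_\Omega\cI_c^{P,a}\di(P'-P)\ge0\qquad\text{for all }P'\in\cP_0 .
\end{equation}
Take $P'=(\mathrm{id},\sigma^*)_\#\hat\mu_0$, where $\sigma^*(x_0)$ is a Borel selection of minimum points of the continuous function $\cI_c^{P,a}(x_0,\cdot)$. Then \eqref{e:equil} shows that
\begin{equation}\label{e:nash}
\sigma\text{ minimizes }\cI_c^{P,a}(x_0,\cdot)\text{ on }\cY\qquad\text{for $P$-a.e.\ }(x_0,\sigma).
\end{equation}
Next apply \eqref{e:varsigma}, with $\tilde\sigma$ given by a measurable selection of maximum points of $h^{P,a,\omega}(t,\cdot)-c(t,\cdot)$. We deduce that, for $P$-a.e.\ $\omega$ and a.e.\ $t$,
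\begin{equation}\label{e:max}
\sigma_t\text{ is concentrated on the maximum points of }h^{P,a,\omega}(t,\cdot)-c(t,\cdot).
\end{equation}
The following lemma is the core of the paper.

\begin{lemma}\label{l:key}
Let $\cB\subseteq\cA$ be nonempty, compact and convex, let $\chi\colon\cB\to\R$ be continuous and affine, and let $c\in C([0,T]\times K)$. Define
\[
\Phi(P):=\max_{a\in\cB}\big(J^a(P)-\chi(a)\big).
\]
Then $\Phi(P)+\int c\di\om^P$ attains its minimum on $\cP_0$, and every minimizer $P$ has the following properties.
\begin{itemize}
\item[$(i)$] There is $a\in\cB$, attaining the maximum in $\Phi(P)$, such that $(P,a)$ is a $c$-equilibrium.
\item[$(ii)$] If $c\in\cO$, then $\om^P$ is the occupation measure of an admissible pair.
\end{itemize}
\end{lemma}

\begin{proof}
The functional is continuous and $\cP_0$ is compact, so a minimizer $P$ exists.

\emph{Proof of $(i)$.} Let $\cB(P)$ be the compact convex set of those $a$ which attain the maximum in $\Phi(P)$. Fix $P'\in\cP_0$, set $P^s:=P+s(P'-P)$, and pick $a_s\in\cB(P^s)$. The term $\int c\di\om^P$ is linear in $P$, since $c$ does not depend on $x$. By minimality and \eqref{e:varP},
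\[
0\le J^{a_s}(P^s)-J^{a_s}(P)+\int c\di(\om^{P^s}-\om^P)=s\int_\Omega\cI_c^{P,a_s}\di(P'-P)+o(s).
\]
Every limit point of $a_s$ as $s\downarrow0$ lies in $\cB(P)$. Therefore
\[
\max_{a\in\cB(P)}\int_\Omega\cI_c^{P,a}\di(P'-P)\ge0\qquad\text{for all }P'\in\cP_0 .
\]
The integral is continuous and affine in each of $a$ and $P'$, which range in compact convex sets. By the minimax theorem \cite{Sion}, a single $a\in\cB(P)$ works for all $P'$. This is \eqref{e:equil}.

\emph{Proof of $(ii)$.} By Lemma \ref{l:lift}, $\om^P$ is the occupation measure of a relaxed pair $(\mu,\varsigma)$, and there is $\tilde P\in\cP_0$ which satisfies \eqref{e:markov} and $\om^{\tilde P}=\om^P$. The functional depends on $P$ only through $\om^P$, so $\tilde P$ is a minimizer too. By $(i)$, $(\tilde P,\tilde a)$ is a $c$-equilibrium for some $\tilde a\in\cA$.

For every $\omega$ the function $h^{\tilde P,\tilde a,\omega}$ belongs to $\cG$. Thus \eqref{e:max} and Lemma \ref{l:generic} show that $\sigma_t$ is a Dirac mass for $\mathrm dt\otimes\tilde P$-a.e.\ $(t,\omega)$. By \eqref{e:markov}, $\varsigma(t,x)$ is a Dirac mass for $\mu_t\otimes\mathrm dt$-a.e.\ $(t,x)$. Hence $\varsigma=\delta_w$ a.e.\ for a Borel map $w$. The pair $(\mu,w)$ is admissible and $\om^P=\om[\mu,w]$.
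\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem \ref{t:relax}]
Only the density remains to be shown. Given $\bar\om\in\cR$ and $c\in\cO$, apply Lemma \ref{l:key} with $\cB=\{0\}\times[-1,1]^\N$ and $\chi(a)=\int\varphi^b\di\bar\om$, so that $\Phi(P)=\mathsf d(\om^P,\bar\om)$. If $P$ is a minimizer, then $\om^P$ is the occupation measure of an admissible pair. Comparison with a measure in $\cP_0$ which represents $\bar\om$ gives $\mathsf d(\om^P,\bar\om)\le2T\|c\|_\infty$. Since $\cO$ is dense, $\|c\|_\infty$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Set $\bar\om:=\om[\mu,w]$ and $\bar J_i:=J_i(\mu,w)$. By Lemma \ref{l:lift} there is $\bar P\in\cP_0$ with $\om^{\bar P}=\bar\om$. For $\eps\in(0,1)$ choose $c_\eps\in\cO$ with $T\|c_\eps\|_\infty\le\eps$. We apply Lemma \ref{l:key} with
\[
\cB=\mathcal M\times[-\sqrt\eps,\sqrt\eps]^\N,\qquad\chi(a)=\lambda_0(\bar J_0-\eps)+\int\varphi^b\di\bar\om .
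\]
Then $\Phi(P)=\Theta_\eps(P)+\sqrt\eps\,\mathsf d(\om^P,\bar\om)$, where
\[
\Theta_\eps(P):=\max\Big\{0,\ J_0(P)-\bar J_0+\eps,\ \max_{i\in I_\le}J_i(P),\ \max_{i\in I_=}|J_i(P)|,\ \max_tG(t,\mu^P_t)\Big\}.
\]
Let $P_\eps$ be a minimizer, and let $a_\eps=(\lambda^\eps,\zeta^\eps,b^\eps)$ be given by Lemma \ref{l:key}$(i)$. Since $\Phi(\bar P)=\eps$, we have $\Phi(P_\eps)\le3\eps$. Therefore $\mathsf d(\om^{P_\eps},\bar\om)\le3\sqrt\eps$.

By Lemma \ref{l:key}$(ii)$, $\om^{P_\eps}$ is the occupation measure of an admissible pair. If $\Theta_\eps(P_\eps)=0$, this pair satisfies \eqref{e:constraints} and has cost at most $\bar J_0-\eps$. For small $\eps$ this contradicts local minimality. Hence, for small $\eps$,
\begin{equation}\label{e:positive}
0<\Theta_\eps(P_\eps)=\lambda^\eps_0\big(J_0(P_\eps)-\bar J_0+\eps\big)+\sum_{i\ne0}\lambda^\eps_iJ_i(P_\eps)+\int G(t,\mu^{P_\eps}_t)\di\zeta^\eps .
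\end{equation}
The right-hand side is positively homogeneous in $(\lambda^\eps,\zeta^\eps)$, which maximizes it over $\mathcal M$. It follows that $\sum_i|\lambda_i^\eps|+\zeta^\eps([0,T])=1$.

Along a sequence $\eps\to0$ we have $P_\eps\to P\in\cP_0$ and $a_\eps\to a=(\lambda,\zeta,0)$, with $\om^P=\bar\om$. The normalization is preserved, because the measures $\zeta^\eps$ are nonnegative. In the limit, \eqref{e:positive} gives
\[
\sum_{i\in I_\le}\lambda_i\bar J_i+\int G(t,\mu_t)\di\zeta\ge0 .
\]
All terms are nonpositive, so they all vanish. This proves $(a)$. It also shows that $\zeta=0$ and $\lambda_0=1$ for the unconstrained problem.

By Lemma \ref{l:costate} we may pass to the limit in \eqref{e:equil}, so $(P,a)$ is a $0$-equilibrium. Since $\om^P=\bar\om$ is concentrated on the graph of $w$, we have $\mu^P=\mu$ and
\[
\sigma_t=\delta_{w(t,X^P_t(\omega))}\qquad\text{for $\mathrm dt\otimes P$-a.e.\ }(t,\omega).
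\]
Set $X:=X^P$ and $r:=r^{P,a}$. Then \eqref{e:flow} and \eqref{e:adjoint} become $(b)$, while \eqref{e:max} and \eqref{e:nash} give $(c)$ and $(d)$.

If $\zeta=0$, the curves $t\mapsto(X_t,r_t)$ are uniformly Lipschitz and stay in a compact set, by Lemma \ref{l:costate}. Differentiating cylindrical functions along them and integrating with respect to $P$ yields \eqref{e:hamflow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:particles}]
Let $\cO$ be as in Lemma \ref{l:generic}. It does not depend on the initial data, because $\cG$ was defined using all $P\in\cP(\Omega)$. Let $a\in\cA$ have $\lambda_0=1$, $\zeta=0$, $b=0$, and set $\mathcal F(P):=J^a(P)+\int c\di\om^P$. Let $\cP_N$ be the compact set of the measures $\frac1N\sum_j\delta_{\omega_j}$ with $\omega_j=(x^N_{0,j},\sigma^j)$ and $\sigma^j\in\cY$. If the $\sigma^j$ are ordinary controls, then $X^P(\omega_j)$ and $r^{P,a}(\omega_j)$ are the trajectories and the rescaled costates of the particles, and $\mathcal F(P)$ is the cost \eqref{e:costN}. By density of ordinary controls, $\mathcal V_N=\min_{\cP_N}\mathcal F$.

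Every limit point of a sequence $P^N\in\cP_N$ lies in $\cP_0$. Conversely, every $P\in\cP_0$ is the limit of such a sequence. To see this, take any $N$-point empirical measures converging to $P$, and replace their initial points by the $x^N_{0,j}$ along a $W_1$-optimal matching. As $\mathcal F$ is continuous, $\mathcal V_N\to\min_{\cP_0}\mathcal F$. By Theorem \ref{t:relax} this is the infimum over admissible pairs.

We next show that a minimizer $P$ of $\mathcal F$ on $\cP_N$ consists of ordinary controls. Under (S), replacing each $\sigma^j_t$ by its barycenter leaves the trajectories unchanged, and strictly lowers the cost unless all $\sigma^j_t$ are Dirac masses a.e. Under (G), fix $j$ and $\tilde\sigma\in\cY$, and set
\[
\omega^s:=\big(x^N_{0,j},\sigma^j+s(\tilde\sigma-\sigma^j)\big),\qquad P^{s,\alpha}:=P+\frac\alpha N(\delta_{\omega^s}-\delta_{\omega_j}),\qquad s,\alpha\in[0,1].
\]
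Lemma \ref{l:var} gives the right derivatives along segments in $\cP(\Omega)$ and in $\cY$, and these are continuous by Lemma \ref{l:costate}. Integrating them, we obtain
\begin{align*}
0\le\mathcal F(P^{s,1})-\mathcal F(P)&=\frac1N\int_0^1\Big(\cI_c^{P^{s,\alpha},a}(\omega^s)-\cI_c^{P^{s,\alpha},a}(\omega_j)\Big)\di\alpha\\
&=-\frac1N\int_0^1\!\!\int_0^s\!\!\int_{[0,T]\times K}\big(h^{P^{s,\alpha},a,\omega^{s'}}-c\big)\di(\tilde\sigma-\sigma^j)\di s'\di\alpha .
\end{align*}
Dividing by $s$ and letting $s\downarrow0$ gives $\int(h^{P,a,\omega_j}-c)\di(\tilde\sigma-\sigma^j)\le0$ for all $\tilde\sigma$. Thus \eqref{e:max} holds for $\omega_j$, and $\sigma^j$ is ordinary by Lemma \ref{l:generic}. In both cases \eqref{e:costN} has a minimizer.

Finally, let $P^N\in\cP_N$ correspond to minimizers of \eqref{e:costN}. Up to a subsequence, $P^N\to P$, where $P$ minimizes $\mathcal F$ on $\cP_0$. By Lemma \ref{l:key}$(i)$ with $\cB=\{a\}$, $(P,a)$ is a $c$-equilibrium. Moreover $\om^P=\om[\mu,w]$ for an admissible pair, which is then a global minimizer. Under (G) this follows from Lemma \ref{l:key}$(ii)$. Under (S) it follows by replacing the disintegration $\varsigma$ of $\om^P$ with its barycenter, as above.

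As in the previous proof, $X^P$ and $r^{P,a}$ satisfy the conclusions of Theorem \ref{t:main} for the running cost $\ell_0+c$. By Lemmas \ref{l:flow} and \ref{l:costate}, $(X^{P^N},r^{P^N,a})\to(X^P,r^{P,a})$ uniformly on $[0,T]\times\Omega$. Together with $P^N\to P$, this gives $\sup_tW_1(\nu^N_t,\nu_t)\to0$. By \eqref{e:young} it also gives \eqref{e:convN}.
\end{proof}

\begin{remark}
Statements $(a)$--$(c)$ of Theorem \ref{t:main} remain true if $K$ is any separable metric space, provided that the assumptions hold on every compact subset of $K$ and that $w$ takes values in a compact set $K_0$. Indeed, let $(u_n)$ be dense in $K$ and apply the proof with $K_n:=K_0\cup\{u_1,\dots,u_n\}$. The resulting measures $P_n$ are all carried by controls with values in $K_0$, so $(P_n,a_n)$ has a limit point. By Lemma \ref{l:costate} this limit is a $0$-equilibrium for each $K_n$, and $(c)$ on the whole of $K$ follows by continuity in $u$.
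\end{remark}

\section{Application to replicator dynamics with infinitely many labels}\label{s:labels}

The multi-population models of \cite[Section 5]{ADS2} have finitely many labels, so that the state space is finite dimensional. Our results do not need this restriction. We illustrate this on a controlled version of the spatial replicator dynamics of \cite{AFMS}.

Let $U$ be any compact metric space of labels. Endow $\Lip(U)$ with the sum of the supremum norm and the Lipschitz constant, and let $\mathcal F(U)$ be the closed span of $\cP(U)$ in $\Lip(U)^*$. This is a separable Banach space in which $\cP(U)$ is compact and convex \cite[Section 2.1]{AFMS}. The state of an agent is a pair $x=(z,p)$ in
\[
C:=\R^d\times\cP(U)\subset\R^d\times\mathcal F(U),
\]
where $z$ is a position and $p$ is a mixed strategy. Let $A\colon\R^d\times\R^d\to\Lip(U)$ be a payoff, $e\colon\R^d\to\Lip(U)^d$ a velocity and $h\colon\R^d\to\Lip(U)$ an activation function, all of class $C^1_b$. For an arbitrary compact set $K\subset\R^d$, consider
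\[
\begin{cases}
\dot z=\langle p,e(z)\rangle+\langle p,h(z)\rangle\,u,\\[1mm]
\dot p=\big(A_\mu(z)-\langle p,A_\mu(z)\rangle\big)\,p,
\end{cases}
\qquad A_\mu(z):=\int_CA(z,z')\di\mu(z',p').
\]

The maps $(k,p)\mapsto\langle p,k\rangle$ and $(k,p)\mapsto kp$ are bounded and bilinear on $\Lip(U)\times\mathcal F(U)$, and $(x,\mu)\mapsto A_\mu(z)$ is regular. Hence the velocity field is regular, bounded and Lipschitz in $(x,\mu)$. Moreover
\[
p+\theta\dot p=\big(1+\theta(A_\mu(z)-\langle p,A_\mu(z)\rangle)\big)\,p
\]
is a probability measure as soon as $2\theta\sup|A|\le1$. Thus \Hf\ holds, and Theorems \ref{t:main}, \ref{t:relax} and \ref{t:particles} apply to all costs and constraints satisfying \HJ.

For instance, the policy maker may only be able to leave an agent alone or to push it with unit intensity, so that $K=\{0\}\cup\mathbb S^{d-1}$, and may be subject to the budget $\int_0^T\!\int|w|\di\mu_t\di t\le\beta$. Let the running cost be independent of $u$, let $\lambda_1\ge0$ be the multiplier of the budget, and let $r^z$ be the costate of the position. Condition $(c)$ then says that, for a.e.\ $t$ and $\nu_t$-a.e.,
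\[
w=0\quad\text{if }|\langle p,h(z)\rangle r^z|<\lambda_1,\qquad w=\frac{\langle p,h(z)\rangle r^z}{|\langle p,h(z)\rangle r^z|}\quad\text{if }|\langle p,h(z)\rangle r^z|>\lambda_1 .
\]
This threshold rule holds for every locally optimal Borel feedback.

\end{document}
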